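\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\EE}{\mathfrak E}
\newcommand{\RR}{\mathfrak R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tU}{\widetilde U}
\newcommand{\bU}{\overline U}
\newcommand{\av}[1]{\langle\nu,#1\rangle}

\begin{document}
\title[Discretizing the complete Euler system]{Discretizing the complete Euler system with second-order accuracy: convergence without a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
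We construct a fully discrete, conservative finite volume scheme for the Euler equations of a polytropic gas in any space dimension. Time is discretized by a nonlinear mid-point rule, adapted from the one of Canc\`es, Monsaingeon and Natale for the Fokker-Planck equation. It satisfies the chain rule for the entropy where the solution is resolved, and releases entropy elsewhere. The scheme always has a solution, with positive density and temperature, which obeys a cell entropy inequality. For data with finite mass and energy and with specific entropy bounded from below, we prove convergence of a subsequence to a dissipative measure-valued solution. When a $C^3$ solution exists, we prove that the error is $O(\tau^2+h^2)$. Neither result relates the time step $\tau$ to the mesh size $h$, and neither assumes the uniform bounds on the discrete solutions on which earlier convergence proofs for general data rest.
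\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Euler system and dissipative solutions}
The density $\rho$, momentum $m=\rho u$ and total energy $E$ of an inviscid polytropic gas satisfy the complete Euler system
\begin{equation}\label{eq:euler}
\partial_tU+\sum_{i=1}^d\partial_if_i(U)=0,\qquad U=(\rho,m,E),\qquad f(U)e=(u\cdot e)\,U+p\,(0,e,u\cdot e),
\end{equation}
where $f_i(U)=f(U)e_i$. We pose it in $Q_T=(0,T)\times\Omega$, with $\Omega=\R^d/\mathbb Z^d$ and $d\ge1$. The temperature $\theta$, pressure $p$ and specific entropy $s$ are defined by
\[
E=\tfrac12\rho|u|^2+c_v\rho\theta,\qquad p=\rho\theta,\qquad s=c_v\log\theta-\log\rho .
\]
Here $c_v>0$, so the adiabatic exponent $\gamma=1+1/c_v$ is any number larger than $1$. The state space $\U=\{\rho>0,\ \theta>0\}\subset\R^{d+2}$ is open and convex. The initial datum is only assumed to satisfy
\begin{equation}\label{eq:data}
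U^0\in L^1(\Omega;\U),\qquad s(U^0)\ge s_{\min}\quad\text{a.e.}
\end{equation}
for some $s_{\min}\in\R$. We fix any $s_0<s_{\min}$ and set $\U_0=\{U\in\U:\ s\ge s_0\}$.

Let $\Pp$ be the set of convex nonincreasing functions $\psi\in C^3(\R)$ with $\psi',\psi'',\psi'''$ bounded. For $\psi\in\Pp$,
\[
\eta_\psi=\rho\,\psi(s),\qquad q_\psi=\eta_\psi\,u
\]
form a convex entropy pair for \eqref{eq:euler}, see \cite{Harten}. The physical pair $(\eta,q)$ corresponds to $\psi(s)=-s$.

In several dimensions no existence theory of weak solutions covers data such as \eqref{eq:data}, and approximations may oscillate at every scale. For this reason the convergence of numerical schemes is studied in terms of Young measures \cite{FKMT,FLM,book}. We use the following notion, which follows B\v rezina and Feireisl \cite{BF,BF2}. At the vacuum state $U=0$, all the quantities $\rho,m,E,p,\rho u\otimes u,\eta_\psi,q_\psi$ are set to zero.

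\begin{definition}\label{def:dmv}
A dissipative measure-valued (DMV) solution with datum $U^0$ consists of a measurable family $(\nu_{t,x})$ of probability measures on $\U_0\cup\{0\}$, a nonnegative measure $\EE=\EE_t\,dt$ and a matrix-valued measure $\RR$ on $\overline Q_T$, such that
\begin{equation}\label{eq:dmvE}
\int_\Omega\av{E}\,dx+\EE_t(\Omega)=\int_\Omega E^0\quad\text{for a.e. }t,\qquad |\RR|\le C\,\EE
\end{equation}
for some constant $C$, and such that
\begin{gather}
\int_{Q_T}\big(\av{m}\cdot\partial_t\phi+\av{\rho u\otimes u+pI}:\nabla\phi\big)+\int\nabla\phi:d\RR+\int_\Omega m^0\cdot\phi(0)=0,\label{eq:dmvm}\\
\int_{Q_T}\big(\av{\eta_\psi}\,\partial_t\varphi+\av{q_\psi}\cdot\nabla\varphi\big)+\int_\Omega\eta_\psi(U^0)\varphi(0)\ge0\label{eq:dmvS}
\end{gather}
for all $\psi\in\Pp$, all $\phi\in C^1(\overline Q_T;\R^d)$ and all $0\le\varphi\in C^1(\overline Q_T)$ vanishing at $t=T$.
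\end{definition}

The choices $\psi=\pm1$ in \eqref{eq:dmvS} give the continuity equation. By approximation, \eqref{eq:dmvS} extends to every convex nonincreasing $\psi$. A DMV solution coincides with the Lipschitz solution whenever the latter exists, as we recall in Appendix~\ref{sec:app}. A later variant of the definition \cite{BFH,book} asks for $\RR$ to be positive semidefinite, and we do not obtain that property.

Convergence to measure-valued solutions of \eqref{eq:euler} has been proved for entropy stable finite volume schemes \cite{FKMT,FLM,FLM2}, for the Godunov scheme \cite{LY} and for discontinuous Galerkin schemes \cite{LO}. All these theorems are conditional. They assume that the discrete solutions obey bounds such as
\begin{equation}\label{eq:hyp}
\rho_h\ge\underline\rho>0,\qquad E_h\le\overline E,\qquad\text{uniformly in }h,
\end{equation}
which nobody knows how to derive. Agnihotri and \"Offner \cite{AO} observed in 2026 that such a hypothesis had been made in every convergence analysis for this system. The error estimates of \cite{JR,CMS,LSY} need bounds of the same kind and are at most of first order. Unconditional convergence is known for the simpler barotropic system \cite{SWZ}. Higher rates for smooth solutions go back to \cite{Strang,ZS}, but they hold under step size restrictions and for schemes that are not known to preserve positivity for general data.

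\subsection{Our contribution and organization of the paper}
We remove \eqref{eq:hyp}, and we do so with a scheme that is provably of second order. For one and the same scheme we show the following.
\begin{itemize}
\item For all $\tau,h\le1$ it has a solution, and every solution takes values in $\U_0$, conserves mass, momentum and energy, and satisfies a cell entropy inequality (Propositions~\ref{prop:exist} and \ref{prop:entropy}).
\item For any datum \eqref{eq:data}, a subsequence converges to a DMV solution as $\tau,h\to0$ independently (Theorem~\ref{thm:conv}).
\item If \eqref{eq:euler} has a $C^3$ solution, the error in $L^\infty(0,T;L^1(\Omega))$, measured at the grid points, is $O(\tau^2+h^2)$ (Theorem~\ref{thm:rate}).
\end{itemize}

The starting point is an idea of Canc\`es, Monsaingeon and Natale \cite{CMN}. For the Fokker-Planck equation, they evaluate the flux at a nonlinear mean $c$ of two consecutive densities $a,b$, chosen so that the Boltzmann entropy $H$ satisfies an \emph{upper chain rule}
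\[
H'(c)(b-a)\ge H(b)-H(a).
\]
Equality holds as long as this is compatible with positivity, which makes the rule second-order accurate. Near vacuum the inequality becomes strict, and this \emph{entropy release} keeps the scheme solvable.

We build a mean with the same two regimes for the entropy $\eta$, and we treat the space variable in the same way. Each regime has its role. The exact chain rule allows a relative energy estimate in which no term carries a negative power of $\tau$ or $h$. The release keeps the states in $\U_0$, where the mass, momentum and entropy fluxes are bounded by $C(1+E)$. The energy flux cannot be bounded in this way, but it will only be tested against constants.

The building blocks are classical. The exact mean for systems and the entropy conservative flux are those of \cite{Tad87,LMR,Tad03}. The low-order flux is of acoustic Lagrange-projection type \cite{CGK}. Blending two fluxes goes back to \cite{HZ}, and mesh-dependent switches were used to recover entropy inequalities in \cite{CL}. The lower bound on $s$ is derived from the family $\eta_\psi$ as in \cite{Tad86}, and the relative entropy \cite{Daf} is weighted by the temperature as in \cite{BF}. What is new is a combination of these tools for which all the estimates close on the whole of $\U_0$, vacuum and large energies included.

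Section~\ref{sec:scheme} defines the scheme, and Section~\ref{sec:fixed} studies it on a fixed grid. Convergence for general data is the subject of Section~\ref{sec:conv}, and the error estimate that of Section~\ref{sec:rate}. Weak-strong uniqueness is left to Appendix~\ref{sec:app}.

\section{A space-time discretization for the Euler system}\label{sec:scheme}

\subsection{Finite volume discretization and entropy variables}
Let $\tau=T/N\le1$, $t^n=n\tau$ and $1/h\in\mathbb N$. We denote by $\Tt$ the partition of $\Omega$ into cubes $K$ of side $h$ and center $x_K$. For $e\in\{\pm e_1,\dots,\pm e_d\}$, the neighbor of $K$ in direction $e$ is written $K+e$, and $\sum_e$ is the sum over these $2d$ directions. Grid functions are identified with piecewise constant functions. Unless stated otherwise, constants $C,c>0$ do not depend on $\tau$ and $h$. For a state $a$ we write $\rho_a,u_a,s_a$, and so on.

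The Hessian of $\eta$ is positive definite, and the entropy variable
\[
z=\nabla\eta(U)=(z^\rho,z^m,z^E)=\Big(c_v+1-s-\frac{|u|^2}{2\theta},\ \frac u\theta,\ -\frac1\theta\Big)
\]
is a diffeomorphism from $\U$ onto the half-space $\{z^E<0\}$. Direct computation gives
\begin{equation}\label{eq:pot}
z\cdot U-\eta=\rho,\qquad z\cdot f_i-q_i=m_i,\qquad \nabla_z\rho=U,\qquad\nabla_zm_i=f_i .
\end{equation}
In particular $\eta''\nabla f_i$ is symmetric, so that Lipschitz solutions of \eqref{eq:euler} satisfy
\begin{equation}\label{eq:z}
\partial_tz+\sum_i(\nabla f_i)^{\mathsf T}\partial_iz=0 .
\end{equation}
We write $\eta_\psi(a|b)=\eta_\psi(a)-\eta_\psi(b)-\nabla\eta_\psi(b)\cdot(a-b)\ge0$ and $\omega(\xi)=\min\{|\xi|^2,|\xi|\}$. If $\Cc\subset\U$ is compact, then uniform convexity near $\Cc$ and convexity along rays give
\begin{equation}\label{eq:coercive}
\eta(a|b)\ge c_{\Cc}\,\omega(a-b)\qquad\text{for }a\in\U,\ b\in\Cc .
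\end{equation}

Set $B=\rho(1+s^2)$. Then $|\eta_\psi|\le CB$ and $|q_\psi|\le C\sqrt{BE}$. Since $p^{1/\gamma}=\rho\exp(s/(c_v+1))$, we have
\begin{equation}\label{eq:growth}
\rho\le CE^{1/\gamma},\qquad B\le C\rho^{1/2}E^{1/(2\gamma)},\qquad |U|+B\le C(1+E)\qquad\text{on }\U_0 .
\end{equation}
Note also that the sets $\{U\in\U_0:\ \rho\ge c,\ E\le C\}$ are compact in $\U$.

Jumps are measured by
\[
\delta(a,b)^2=\log^2\frac{\rho_a}{\rho_b}+\log^2\frac{\theta_a}{\theta_b}+\frac{|u_a-u_b|^2}{\theta_a+\theta_b}.
\]
Estimates that are uniform on $\U$ will come from the symmetries of the system. Given a state $b$, let $g=g_b$ be the map
\[
(\rho,u,\theta)\mapsto\big(\rho_b\rho,\ \sqrt{\theta_b}\,u+u_b,\ \theta_b\theta\big).
\]
It is linear in $U$, with norm at most $C(\rho_b+E_b)$. It preserves $\delta$, and it sends the state $U_*$ with $(\rho,u,\theta)=(1,0,1)$ to $b$. Moreover
\begin{equation}\label{eq:cov}
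\eta_\psi(gU)=\rho_b\,\eta_{\psi(\cdot+s_b)}(U),\qquad f(gU)e=g\big(\sqrt{\theta_b}\,f(U)e+(u_b\cdot e)U\big).
\end{equation}
Hence $z(gU)$ is an affine function of $z(U)$. The derivatives of order two and three of $\eta_{\psi(\cdot+s_b)}$ are bounded on compact sets uniformly in $s_b$, because they only involve $\psi',\psi'',\psi'''$.

We say that a state $c$ lies \emph{between} $a$ and $b$ if $z(c)$ belongs to the convex hull of $z([a,b])$.

\begin{lemma}\label{lem:between}
Let $c$ lie between $a$ and $b$. Then $s_c\ge\min\{s_a,s_b\}$. If $\delta(a,b)\le2$, then $\rho_c/\rho_b$ and $E_c/E_b$ belong to $[1/C,C]$, and
\[
|c-b|\le C\,\delta(a,b)\,(\rho_b+E_b).
\]
\end{lemma}
\begin{proof}
The sets $\{s\ge\sigma\}=\{\eta+\sigma\rho\le0\}$ are convex in $U$. They are also convex in $z$, since $s=c_v+1-z^\rho+|z^m|^2/(2z^E)$ is concave on $\{z^E<0\}$. This proves the first claim.

For the others, apply $g_b^{-1}$, which preserves $\delta$ and the relation of lying between. If $b=U_*$ and $\delta(a,b)\le2$, then $a$ and $c$ stay in a fixed compact subset of $\U$, and $|c-b|\le C|a-b|\le C\delta(a,b)$. Going back with $g_b$, we obtain the bound on $|c-b|$. We also obtain that $\rho_c/\rho_b$ and $\theta_c/\theta_b$ lie in $[1/C,C]$ and that $|u_c-u_b|^2\le C\theta_b$, which gives the bound on $E_c/E_b$.
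\end{proof}

\subsection{Numerical scheme}
The passage from one regime to the other is governed by a continuous switch. Let $s_1=(s_0+s_{\min})/2$ and, for $0<\sigma\le1$,
\[
\ell_\sigma(a,b)=\min\Big\{1,\ \max\Big\{0,\ \frac{\delta(a,b)^2}{\sigma}-1,\ \frac{s_1-\min\{s_a,s_b\}}{s_1-s_0}\Big\}\Big\}.
\]
It is symmetric in $(a,b)$, and
\begin{align}
\ell_\sigma(a,b)<1\quad&\Longrightarrow\quad\delta(a,b)^2<2\sigma\ \text{ and }\ s_a,s_b>s_0,\label{eq:L1}\\
\delta(a,b)^2\le\sigma\ \text{ and }\ s_a,s_b\ge s_1\quad&\Longrightarrow\quad\ell_\sigma(a,b)=0.\label{eq:L2}
\end{align}

The exact mean $M^0$ and the mean with release $M$ are defined by
\[
z(M^0(a,b))=\int_0^1z(a+t(b-a))\,dt,\qquad z(M(a,b))=(1-\ell_\tau)\,z(M^0(a,b))+\ell_\tau\,z(b),
\]
where $\ell_\tau=\ell_\tau(a,b)$. The map $M^0$ is smooth and symmetric. With $H$ in place of $\eta$, it is the mean used in \cite{CMN}. Either $M(a,b)=b$, or Lemma~\ref{lem:between} applies by \eqref{eq:L1}. Therefore $c=M(a,b)$ always satisfies
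\begin{equation}\label{eq:M}
\rho_c\le C\rho_b,\qquad E_c\le CE_b,\qquad|c-b|\le C\sqrt\tau\,(\rho_b+E_b),\qquad b\in\U_0\Rightarrow c\in\U_0 .
\end{equation}

\begin{lemma}[Upper chain rule]\label{lem:chain}
Let $a,b\in\U$ and $c=M(a,b)$. Then
\begin{equation}\label{eq:chain}
z(c)\cdot(b-a)=\eta(b)-\eta(a)+R^t(a,b),\qquad R^t(a,b):=\ell_\tau(a,b)\,\eta(a|b)\ge0 .
\end{equation}
For every $\psi\in\Pp$,
\begin{equation}\label{eq:chainpsi}
\nabla\eta_\psi(c)\cdot(b-a)\ge\eta_\psi(b)-\eta_\psi(a)-C_\psi\,\tau^{3/2}\rho_b,
\end{equation}
and one can take $C_\psi=0$ if $\psi$ vanishes on $[s_0,\infty)$.
\end{lemma}
\begin{proof}
Identity \eqref{eq:chain} follows from $z(M^0)\cdot(b-a)=\eta(b)-\eta(a)$ and the definition of $\eta(a|b)$.

If $\ell_\tau=1$, then $c=b$ and \eqref{eq:chainpsi} holds with $C_\psi=0$ by convexity. Suppose that $\ell:=\ell_\tau<1$. Then $s_a,s_b,s_c>s_0$, so that all the terms vanish if $\psi=0$ on $[s_0,\infty)$. For general $\psi$, we keep the number $\ell$ fixed and use \eqref{eq:cov} to reduce to $b=U_*$, at the cost of a factor $\rho_b$ and a translation of $\psi$. Then $c=b-\frac{1-\ell}2(b-a)+O(|b-a|^2)$, and Taylor's formula gives
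\[
\nabla\eta_\psi(c)\cdot(b-a)-\eta_\psi(b)+\eta_\psi(a)=\frac\ell2\,\eta_\psi''(b)[b-a,b-a]+O(|b-a|^3).
\]
The first term on the right is nonnegative, and $|b-a|\le C\delta(a,b)\le C\sqrt\tau$.
\end{proof}

We turn to the flux from a state $a$ to a state $b$ in direction $e$. Let $c_t$ be the state with $z(c_t)=(1-t)z(a)+tz(b)$. Tadmor's flux and the associated entropy fluxes are
\[
F^0(a,b,e)=\int_0^1f(c_t)e\,dt,\qquad G^0_\psi=\frac{\Gamma(a)+\Gamma(b)}2,\qquad\Gamma(c):=\nabla\eta_\psi(c)\cdot\big(F^0-f(c)e\big)+q_\psi(c)\cdot e .
\]
They are smooth and symmetric in $(a,b)$. For the low-order flux, put $I_a=\sqrt{\rho_a(p_a+p_b)}$, $I_b=\sqrt{\rho_b(p_a+p_b)}$ and
\[
w=\frac{I_au_a\cdot e+I_bu_b\cdot e+p_a-p_b}{I_a+I_b},\qquad\pi=p_a-I_a(w-u_a\cdot e),\qquad\mu=\frac{\sqrt{p_a+p_b}}{\sqrt{\rho_a}+\sqrt{\rho_b}} .
\]
With $w^\pm=\max\{\pm w,0\}$, we define
\begin{align*}
F^1(a,b,e)&=w\,a-(w^-+\mu)(b-a)+\pi\,(0,e,w),\\
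G^1_\psi(a,b,e)&=w\,\eta_\psi(a)-(w^-+\mu)\big(\eta_\psi(b)-\eta_\psi(a)\big).
\end{align*}
These are locally Lipschitz. Finally, with $\ell_h=\ell_h(a,b)$,
\[
F=(1-\ell_h)F^0+\ell_hF^1,\qquad G_\psi=(1-\ell_h)G^0_\psi+\ell_hG_\psi^1 .
\]
The substitution $(a,b,e)\to(b,a,-e)$ changes $w$ into $-w$ and leaves $\pi$ and $\mu$ unchanged. It therefore changes the sign of each of these fluxes. For $a=b$ they reduce to $f(a)e$ and $q_\psi(a)\cdot e$. We write $F=(F^\rho,F^m,F^E)$, and we drop the index $\psi$ for the physical entropy.

\begin{lemma}\label{lem:flux}
Let $a,b\in\U$ and $\psi\in\Pp$. Then
\begin{equation}\label{eq:cell}
z(a)\cdot\big(F-f(a)e\big)=G-q(a)\cdot e+R(a,b,e),\qquad R(a,b,e)\ge\ell_h\,\mu\,\eta(b|a),
\end{equation}
where $R=0$ if $\ell_h=0$. Moreover
\begin{equation}\label{eq:cellpsi}
\nabla\eta_\psi(a)\cdot\big(F-f(a)e\big)\ge G_\psi-q_\psi(a)\cdot e-C_\psi\,h^{3/2}(\rho_a+E_a),
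\end{equation}
with $C_\psi=0$ if $\psi$ vanishes on $[s_0,\infty)$. Finally,
\begin{equation}\label{eq:fluxbound}
|F^m|\le C(E_a+E_b),\qquad|G_\psi|\le C\sqrt{(B_a+B_b)(E_a+E_b)},\qquad F^\rho\le C\sqrt{\rho_a(E_a+E_b)},
\end{equation}
and $F^\rho=G_\psi$ for $\psi\equiv1$.
\end{lemma}
\begin{proof}
\emph{The low-order flux.} With $k=-\psi'(s_a)\ge0$ we have
\[
\nabla\eta_\psi(a)=k\,z(a)+(\psi(s_a)+ks_a)(1,0,0).
\]
Together with \eqref{eq:pot} this gives
\[
\nabla\eta_\psi(a)\cdot a=\eta_\psi(a)+k\rho_a,\qquad\nabla\eta_\psi(a)\cdot(0,e,w)=-\frac k{\theta_a}(w-u_a\cdot e).
\]
Since $p_a-\pi=I_a(w-u_a\cdot e)$, it follows that
\begin{equation}\label{eq:low}
\nabla\eta_\psi(a)\cdot\big(F^1-f(a)e\big)=G^1_\psi-q_\psi(a)\cdot e+(w^-+\mu)\,\eta_\psi(b|a)+\frac{kI_a}{\theta_a}(w-u_a\cdot e)^2 .
\end{equation}
The last two terms are nonnegative. The choice of $I_a,I_b$ ensures that
\[
(\sqrt{\rho_a}+\sqrt{\rho_b})(|w|+\mu)\le C\sqrt{E_a+E_b},
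\]
whence also $|\pi|\le C(E_a+E_b)$. The bounds \eqref{eq:fluxbound} for $F^1$ and $G^1_\psi$ now follow from $|m|\le\sqrt{2\rho E}$, from $|\eta_\psi|\le C\sqrt{\rho B}$, and from the expression $(w^++\mu)\rho_a-(w^-+\mu)\rho_b$ of the mass flux.

\emph{The high-order flux.} It only contributes when $\ell_h<1$, so we may assume that $\delta(a,b)^2<2h$. By definition,
\[
\nabla\eta_\psi(a)\cdot\big(F^0-f(a)e\big)=G^0_\psi-q_\psi(a)\cdot e+\tfrac12\big(\Gamma(a)-\Gamma(b)\big).
\]
Since $(\eta_\psi,q_\psi)$ is an entropy pair,
\[
\Gamma(b)-\Gamma(a)=\int_0^1\frac{d}{dt}\big[\nabla\eta_\psi(c_t)\big]\cdot\big(F^0-f(c_t)e\big)\,dt ,
\]
and the second factor has zero mean in $t$. For the physical entropy the first factor is constant, so $\Gamma(a)=\Gamma(b)$. Combined with \eqref{eq:low}, this proves \eqref{eq:cell}. If $\psi=0$ on $[s_0,\infty)$, then $\Gamma(a)=\Gamma(b)=0$ by \eqref{eq:L1}.

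For general $\psi$, we transform by $g_a^{-1}$ and use \eqref{eq:cov}, which produces a factor $\rho_a$. After the transformation, the first factor is a constant plus $O(\delta^2)$, and the second one is $O\big((\sqrt{\theta_a}+|u_a|)\delta\big)$, where $\delta=\delta(a,b)$. Hence
\[
|\Gamma(b)-\Gamma(a)|\le C\rho_a(\sqrt{\theta_a}+|u_a|)\,\delta^3\le Ch^{3/2}(\rho_a+E_a),
\]
which proves \eqref{eq:cellpsi}. The same transformation gives
\[
|\Gamma(a)|\le C\rho_a(1+|s_a|)(\sqrt{\theta_a}+|u_a|)\le C\sqrt{B_aE_a},
\]
and likewise for $\Gamma(b)$. The bounds on the mass and momentum components of $F^0$ follow from Lemma~\ref{lem:between} applied to the states $c_t$. The last assertion is immediate from the definitions.
\end{proof}

Let $U^0_K$ be the average of $U^0$ on $K$. By convexity, $s(U^0_K)\ge s_{\min}$. A discrete solution is a family of states $U^n_K\in\U$ such that, for $0\le n<N$ and $K\in\Tt$,
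\begin{equation}\label{eq:scheme}
\frac{U^{n+1}_K-U^n_K}\tau+\frac1h\sum_eF\big(\bU_K,\bU_{K+e},e\big)=0,\qquad\bU_K=\bU_K^{n+1/2}=M(U^n_K,U^{n+1}_K).
\end{equation}

\begin{remark}
Where the switches vanish, \eqref{eq:scheme} is an entropy conservative scheme of Crank-Nicolson type \cite{LMR,Tad03}. Where they equal $1$, it is an implicit Euler scheme with the flux $F^1$. The threshold $\sigma=h$ serves two purposes. Since $\sigma\gg h^2$, smooth solutions do not activate the switch. Since $\sigma^{3/2}\ll h$, the error in \eqref{eq:cellpsi} is negligible. The same applies in time.
\end{remark}

\section{Discrete well-posedness and dissipative structure}\label{sec:fixed}

\subsection{Existence of solutions}
It is enough to consider one time step.

\begin{proposition}\label{prop:exist}
For any $U^n\in\U_0^\Tt$, problem \eqref{eq:scheme} has a solution $U^{n+1}\in\U^\Tt$. Every solution satisfies
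\[
U^{n+1}_K,\ \bU_K\in\U_0\quad\text{for all }K,\qquad\int_\Omega U^{n+1}=\int_\Omega U^n .
\]
\end{proposition}
\begin{proof}
For $t\in[0,1]$ and $U\in\U^\Tt$, consider the equation
\begin{equation}\label{eq:homotopy}
U_K-U^n_K+\frac{t\tau}h\sum_eF(\bU_K,\bU_{K+e},e)=0,\qquad\bU_K=M(U^n_K,U_K).
\end{equation}
Summing over $K$ shows that any solution satisfies $\int_\Omega U=\int_\Omega U^n$.

Choose $\psi\in\Pp$ that vanishes on $[s_0,\infty)$ and is positive elsewhere. Multiply \eqref{eq:homotopy} by $\nabla\eta_\psi(\bU_K)$ and sum over $K$. We use \eqref{eq:chainpsi} and \eqref{eq:cellpsi} with $C_\psi=0$, the identity $\sum_ee=0$, and the antisymmetry of $G_\psi$. This gives
\[
\int_\Omega\eta_\psi(U)\le\int_\Omega\eta_\psi(U^n)=0 .
\]
Thus $U_K\in\U_0$, and $\bU_K\in\U_0$ by \eqref{eq:M}.

In the rest of the proof, constants may depend on $\tau$, $h$ and $U^n$, but not on $t$. Conservation of energy gives $E_K\le C$. The mass equation, \eqref{eq:fluxbound} and \eqref{eq:M} then give $\rho^n_K\le\rho_K+C\sqrt{\rho_K}$, so that $\rho_K\ge c>0$. Hence all solutions of \eqref{eq:homotopy} lie in one compact subset of $\U^\Tt$. The left-hand side is continuous in $(t,U)$, and for $t=0$ it is the map $U\mapsto U-U^n$, whose Brouwer degree is $1$. There is therefore a solution for $t=1$.
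\end{proof}

We do not claim uniqueness. Everything below holds for every discrete solution.

\subsection{Discrete entropy balance}
Let $W^n,W^{n+1}\in\U^\Tt$ be arbitrary, let $\overline W=M(W^n,W^{n+1})$, and let $r_K$ be the left-hand side of \eqref{eq:scheme} evaluated on them. Then \eqref{eq:chain} and \eqref{eq:cell} give
\begin{equation}\label{eq:balance}
z(\overline W_K)\cdot r_K=\frac{\eta(W_K^{n+1})-\eta(W_K^n)+R^t(W^n_K,W_K^{n+1})}\tau+\frac1h\sum_e(G+R)(\overline W_K,\overline W_{K+e},e).
\end{equation}

\begin{proposition}\label{prop:entropy}
For every discrete solution and every $\psi\in\Pp$,
\begin{equation}\label{eq:entropy}
\frac{\eta_\psi(U_K^{n+1})-\eta_\psi(U_K^n)}\tau+\frac1h\sum_eG_\psi(\bU_K,\bU_{K+e},e)\le C_\psi(\sqrt\tau+\sqrt h)\,(\rho^{n+1}_K+E^{n+1}_K),
\end{equation}
with $C_\psi=0$ for the physical entropy. Moreover
\begin{equation}\label{eq:apriori}
\sup_n\int_\Omega\big(|U^{n+1}|+|\bU^{n+1/2}|\big)\le C,\qquad\sum_{n=0}^{N-1}\tau h^d\sum_K\sum_eR(\bU_K,\bU_{K+e},e)\le Ch .
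\end{equation}
\end{proposition}
\begin{proof}
For the physical entropy, \eqref{eq:entropy} follows from \eqref{eq:balance} with $r=0$. In general, multiply \eqref{eq:scheme} by $\nabla\eta_\psi(\bU_K)$ and use \eqref{eq:chainpsi}, \eqref{eq:cellpsi} and \eqref{eq:M}. The first bound in \eqref{eq:apriori} follows from conservation of energy, \eqref{eq:growth} and \eqref{eq:M}. For the second one, sum \eqref{eq:balance} over $K$ and $n$, and note that $\int_\Omega|\eta(U^n)|\le C$ by \eqref{eq:growth}.
\end{proof}

\section{Convergence for general data}\label{sec:conv}
We consider discrete solutions along a sequence $(\tau,h)\to(0,0)$, and we extract subsequences without relabeling them.

\subsection{Compactness and limit measures}
Let $U_h$ and $\bU_h$ be the functions equal to $U^{n+1}_K$ and $\bU^{n+1/2}_K$ on $(t^n,t^{n+1}]\times K$.

\begin{lemma}\label{lem:jumps}
We have $\|\bU_h-U_h\|_{L^1(Q_T)}\le C\sqrt\tau$. For every compact set $\Cc\subset\U$ and every direction $e$,
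\[
\int_{Q_T}\mathbf 1_{\Cc}(\bU_h)\,\big|\bU_h(t,x+he)-\bU_h(t,x)\big|\le C_\Cc\sqrt h .
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:M} and \eqref{eq:apriori}. Let $a\in\Cc$ and $b\in\U_0$. If $\ell_h(a,b)<1$, then $|b-a|\le C_\Cc\sqrt h$ by \eqref{eq:L1} and Lemma~\ref{lem:between}. Suppose that $\ell_h(a,b)=1$. Since $p_b\ge c\rho_b^\gamma$, we have $\mu\ge c_\Cc$. By \eqref{eq:cell} and \eqref{eq:coercive}, $R(a,b,e)\ge c_\Cc\,\omega(b-a)$. In both cases
\[
|b-a|\le C_\Cc\big(\sqrt h+\sqrt R+R\big),
\]
and we conclude by \eqref{eq:apriori} and the Cauchy-Schwarz inequality.
\end{proof}

The space $\U_0$ is locally compact. By weak-$*$ compactness in the dual of $L^1(Q_T;C_0(\U_0))$, there are measures $\nu_{t,x}\ge0$ on $\U_0$, of mass at most $1$, such that
\[
\chi(\bU_h)\overset*\rightharpoonup\av\chi\quad\text{in }L^\infty(Q_T),\qquad\chi\in C_0(\U_0).
\]
By Lemma~\ref{lem:jumps}, $\chi(U_h)$ has the same limit. We place the missing mass at the vacuum state, so that each $\nu_{t,x}$ is a probability measure.

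The energies $E(U_h)$ and $E(\bU_h)$ converge, as measures on $\overline Q_T$, to a common limit $E_\infty$. Its time marginal is $(\int_\Omega E^0)\,dt$. Since $E_\infty\ge\av{\chi E}$ for every cut-off $0\le\chi\le1$, the measure
\[
\EE:=E_\infty-\av E
\]
is nonnegative, and the identity in \eqref{eq:dmvE} holds.

A sequence leaves every compact subset of $\U_0$ only if $E+1/\rho\to\infty$. By \eqref{eq:growth}, the functions $B/(1+E)$ and $\sqrt{BE}/(1+E)$ therefore belong to $C_0(\U_0)$. Approximating by compactly supported functions, we deduce that
\begin{equation}\label{eq:small}
\Lambda(U_h),\ \Lambda(\bU_h)\rightharpoonup\av\Lambda\quad\text{as measures, for }\Lambda\in\{\rho,m,\eta_\psi,q_\psi\}.
\end{equation}

\subsection{Limit of the numerical fluxes}
Let $F^m_{h,i}$ and $G_{\psi,h,i}$ be the functions obtained by evaluating $F^m$ and $G_\psi$ at $(\bU_h(t,x),\bU_h(t,x+he_i),e_i)$. They are bounded in $L^\infty(0,T;L^1(\Omega))$ by \eqref{eq:fluxbound}, \eqref{eq:growth} and \eqref{eq:apriori}.

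\begin{proposition}\label{prop:fluxlimit}
There is a matrix-valued measure $\RR$ with $|\RR|\le C\EE$ such that, as measures on $\overline Q_T$ and for all $\psi\in\Pp$,
\[
F^m_{h,i}\rightharpoonup\av{\rho u_iu+pe_i}+\RR e_i,\qquad G_{\psi,h,i}\rightharpoonup\av{q_\psi}\cdot e_i .
\]
\end{proposition}
\begin{proof}
Write $a=\bU_h(t,x)$, $b=\bU_h(t,x+he_i)$ and $f_i^m=\rho u_iu+pe_i$. Take $\chi\in C^1_c(\U;[0,1])$, with support $\Cc$. We claim that
\begin{multline}\label{eq:cut}
\chi(a)\big|F^m_{h,i}-f_i^m(a)\big|+\chi(a)\big|G_{\psi,h,i}-q_\psi(a)\cdot e_i\big|+|\chi(a)-\chi(b)|(1+E_b)\\
\le C_\chi\big(\mathbf 1_\Cc(a)+\mathbf 1_\Cc(b)\big)|a-b| .
\end{multline}
The left-hand side vanishes unless $a\in\Cc$ or $b\in\Cc$. If $|a-b|$ is small, \eqref{eq:cut} holds because the low-order and high-order fluxes are consistent and locally Lipschitz. Otherwise it holds because the left-hand side is at most $C_\chi(1+|a-b|)$, by \eqref{eq:fluxbound} and \eqref{eq:growth}. By Lemma~\ref{lem:jumps}, the right-hand side of \eqref{eq:cut} tends to $0$ in $L^1(Q_T)$.

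Denote by $o(1)$ any term with this property. From \eqref{eq:cut} and \eqref{eq:fluxbound} we get
\[
\big|F^m_{h,i}-\chi(a)f^m_i(a)\big|\le C(1-\chi(a))E_a+C(1-\chi(b))E_b+o(1).
\]
Thus any limit $F_i^\infty$ of $F^m_{h,i}$ satisfies
\[
\big|F^\infty_i-\av{\chi f^m_i}\big|\le C\big(E_\infty-\av{\chi E}\big),
\]
with $C$ independent of $\chi$. Letting $\chi\uparrow1$ gives the first claim.

For the entropy flux, the same argument and the Cauchy-Schwarz inequality give
\[
\limsup\big\|G_{\psi,h,i}-\chi(a)\,q_\psi(a)\cdot e_i\big\|_{L^1}\le C\limsup\|(1-\chi(a))B_a\|_{L^1}^{1/2}\le C\sup_{\U_0}\Big(\frac{(1-\chi)B}{1+E}\Big)^{1/2}.
\]
The last quantity tends to $0$ as $\chi\uparrow1$, because $B/(1+E)\in C_0(\U_0)$.
\end{proof}

\subsection{Convergence of the scheme}

\begin{theorem}\label{thm:conv}
Let $d\ge1$, $\gamma>1$, and let $U^0$ satisfy \eqref{eq:data}. Consider any solutions of \eqref{eq:scheme} along any sequence $(\tau,h)\to(0,0)$. Then there is a DMV solution $(\nu,\EE,\RR)$ with datum $U^0$ such that, along a subsequence, $\chi(U_h)\overset*\rightharpoonup\av\chi$ in $L^\infty(Q_T)$ for all $\chi\in C_c(\U)$, and
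\[
(\rho,m,\eta_\psi)(U_h)\rightharpoonup\av{(\rho,m,\eta_\psi)},\qquad E(U_h)\rightharpoonup\av E+\EE
\]
as measures. If \eqref{eq:euler} has a Lipschitz solution $\tU:\overline Q_T\to\U$ with datum $U^0$, then the whole sequence $U_h$ converges to $\tU$ in $L^1(Q_T)$.
\end{theorem}
\begin{proof}
The convergences and \eqref{eq:dmvE} were obtained above. The cell averages of $U^0$ converge to $U^0$ in $L^1(\Omega)$. By \eqref{eq:growth} and Vitali's theorem, their images under $\eta_\psi$ converge to $\eta_\psi(U^0)$ in $L^1(\Omega)$.

Multiply \eqref{eq:entropy} by $\tau h^d\varphi(t^n,x_K)$, with $\varphi$ as in Definition~\ref{def:dmv}, and sum by parts. This gives
\[
\int_{Q_T}\Big(\eta_\psi(U_h)\,D_t\varphi+\sum_iG_{\psi,h,i}\,D_i\varphi\Big)+h^d\sum_K\eta_\psi(U^0_K)\varphi(0,x_K)\ge-C(\sqrt\tau+\sqrt h),
\]
where $D_t\varphi$ and $D_i\varphi$ are forward difference quotients, which converge uniformly to $\partial_t\varphi$ and $\partial_i\varphi$. By \eqref{eq:small} and Proposition~\ref{prop:fluxlimit} we obtain \eqref{eq:dmvS}. The momentum component of \eqref{eq:scheme} gives \eqref{eq:dmvm} in the same way.

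If $\tU$ exists, then $\nu=\delta_{\tU}$ and $\EE=0$ for every subsequence, by Proposition~\ref{prop:ws}. Hence $U_h\to\tU$ in measure. The energies are nonnegative and have the same integral as $E(\tU)$, so they converge in $L^1(Q_T)$ by Scheff\'e's lemma. By \eqref{eq:growth} and Vitali's theorem, so does $U_h$.
\end{proof}

\section{Second-order accuracy}\label{sec:rate}
In this section $\tU\in C^3(\overline Q_T;\U)$ solves \eqref{eq:euler} with datum $U^0$, and constants may depend on it. We set $\eps=\tau^2+h^2$ and assume until the final proof that $\eps$ is small enough.

\subsection{Consistency}
Let $\tU^n_K=\tU(t^n,x_K)$. On a fixed time step, let
\[
V(x)=M^0\big(\tU(t^n,x),\tU(t^{n+1},x)\big),\qquad V_K=V(x_K).
\]
The errors are denoted by
\[
\xi^n=U^n-\tU^n,\qquad\bar\xi=\bU-V .
\]
The specific entropy of $\tU$ is constant along particle paths, so $s(\tU)\ge s_{\min}>s_1$. Fix $r_0>0$ such that the closed $2r_0$-neighborhood $\Cc$ of the range of $\tU$ is a compact subset of $\{U\in\U:\ s>s_1\}$. By \eqref{eq:L2},
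\begin{equation}\label{eq:active}
a,b\in\Cc\ \text{ and }\ \ell_\sigma(a,b)>0\quad\Longrightarrow\quad|a-b|\ge c\sqrt\sigma .
\end{equation}

\begin{lemma}\label{lem:cons}
All the switches vanish on $(\tU^n_K)$, and this family satisfies \eqref{eq:scheme} up to a residual $|r_K|\le C\eps$. Moreover
\begin{equation}\label{eq:stage}
|\bar\xi_K|\le C\big(|\xi^n_K|+|\xi_K^{n+1}|\big).
\end{equation}
\end{lemma}
\begin{proof}
Since $M^0$ is smooth and symmetric, $M^0(a,b)=\frac{a+b}2+Q(a,b)[b-a,b-a]$ with $Q$ smooth. Hence $V$ is bounded in $C^3(\Omega)$, and $V=\tU(t^n+\tau/2)+O(\tau^2)$ in $C^1(\Omega)$. The jumps of $\tU^n$ in time are $O(\tau)$ and those of $V$ in space are $O(h)$, so the switches vanish by \eqref{eq:active}.

The function
\[
h\mapsto F^0(V(x),V(x+he_i),e_i)-F^0(V(x),V(x-he_i),e_i)
\]
is odd and $C^3$. By the symmetry and consistency of $F^0$, its derivative at $0$ is $\partial_if_i(V)$. The spatial term in \eqref{eq:scheme} thus equals $\sum_i\partial_if_i(\tU)+O(\eps)$ at time $t^n+\tau/2$. The time difference equals $\partial_t\tU+O(\tau^2)$ at the same time, and $|r_K|\le C\eps$ follows.

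If $|\xi^n_K|+|\xi_K^{n+1}|\ge r_0$, then \eqref{eq:stage} follows from $|\bU_K|\le C(1+|U^{n+1}_K|)$. Otherwise $U^n_K,U_K^{n+1}\in\Cc$. On $\Cc\times\Cc$ the map $M^0$ is Lipschitz and
\begin{equation}\label{eq:MM0}
|M(a,b)-M^0(a,b)|\le C\,\ell_\tau(a,b)\,|a-b| .
\end{equation}
When $\ell_\tau>0$, \eqref{eq:active} gives $|U^{n+1}_K-U_K^n|\ge2|\tU^{n+1}_K-\tU^n_K|$, hence $|U^{n+1}_K-U_K^n|\le2(|\xi^n_K|+|\xi_K^{n+1}|)$. This proves \eqref{eq:stage}.
\end{proof}

\subsection{Discrete relative energy inequality}
Set
\[
\vartheta=\theta(\tU),\qquad\tilde z=z(\tU),\qquad\zeta=\vartheta\tilde z,\qquad\lambda=\vartheta\,\partial_t\tilde z .
\]
The last component of $\zeta$ is the constant $-1$, and this is why the energy flux will not appear. With coefficients evaluated at $(t^n,x_K)$, the relative energy is
\[
H^n=\int_\Omega\vartheta^n\,\eta(U^n|\tU^n)=\int_\Omega\Big(\vartheta^n\big(\eta(U^n)-\eta(\tU^n)\big)-\zeta^n\cdot\xi^n\Big).
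\]
By \eqref{eq:coercive}, $H^n\ge c\int_\Omega\omega(\xi^n)$. We will use the elementary inequality
\begin{equation}\label{eq:young}
t|\xi|\le\alpha\,\omega(\xi)+t^2/\alpha\qquad\text{for }0\le t\le\alpha .
\end{equation}

\begin{lemma}\label{lem:step}
There are grid functions $\kappa_+^n$ $(0\le n<N)$ and $\kappa^n_-$ $(0<n\le N)$ such that $|\kappa^n_\pm|\le C\tau$, $|\kappa^n_++\kappa^n_-|\le C\tau^2$ for $0<n<N$, and
\[
\frac{H^{n+1}-H^n}\tau\le\int_\Omega\big(\kappa^n_+\cdot\xi^n+\kappa_-^{n+1}\cdot\xi^{n+1}\big)+C\big(H^n+H^{n+1}+\eps^2\big).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the balance.} For a function $\varphi(t,x)$, write
\[
\hat\varphi=\frac{\varphi(t^n)+\varphi(t^{n+1})}2,\qquad D_t\varphi=\frac{\varphi(t^{n+1})-\varphi(t^n)}\tau,\qquad D_i\hat\varphi=\frac{\hat\varphi(\cdot+he_i)-\hat\varphi}h .
\]
With coefficients evaluated at $x_K$, define
\[
\Phi_i(a,b)=D_i\hat\vartheta\;G(a,b,e_i)-D_i\hat\zeta\cdot F(a,b,e_i),\qquad S(a,b)=D_t\vartheta\,\frac{\eta(a)+\eta(b)}2-D_t\zeta\cdot\frac{a+b}2 .
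\]
Let $\Phi^0_i$ be defined like $\Phi_i$ with $G^0,F^0$. We apply \eqref{eq:scheme} and \eqref{eq:balance} to $U$, and their versions with residual $r$ to $\tU$, for which $R^t=R=0$. The discrete product rule and a summation by parts give
\begin{equation}\label{eq:relbal}
\frac{H^{n+1}-H^n}\tau=\int_\Omega\Big(A+\sum_iX_i+\big(\hat\zeta-\hat\vartheta z(V)\big)\cdot r\Big),
\end{equation}
where, in the cell $K$ and with $L=K+e_i$,
\begin{align*}
A&=S(U^n,U^{n+1})-S(\tU^n,\tU^{n+1})-\frac{\hat\vartheta}\tau R^t(U^n,U^{n+1}),\\
X_i&=\Phi_i(\bU_K,\bU_L)-\Phi^0_i(V_K,V_L)-\frac1h\Big(\hat\vartheta_KR(\bU_K,\bU_L,e_i)+\hat\vartheta_LR(\bU_L,\bU_K,-e_i)\Big).
\end{align*}
Since $\hat\zeta-\hat\vartheta z(V)=O(\tau^2)$, the last term in \eqref{eq:relbal} is $O(\eps^2)$.

\emph{Step 2: the space terms.} We claim that
\begin{equation}\label{eq:X}
X_i\le\partial_a\Phi^0_i(V_K,V_L)\cdot\bar\xi_K+\partial_b\Phi^0_i(V_K,V_L)\cdot\bar\xi_L+C\big(\omega(\bar\xi_K)+\omega(\bar\xi_L)\big).
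\end{equation}
Suppose first that $|\bar\xi_K|+|\bar\xi_L|\le r_0$, so that $a=\bU_K$ and $b=\bU_L$ belong to $\Cc$. Then
\[
|\Phi_i-\Phi_i^0|(a,b)\le C\ell_h|a-b|,\qquad R(a,b,e_i)\ge c\,\ell_h|a-b|^2 .
\]
By \eqref{eq:active}, the dissipation terms in $X_i$ absorb $\Phi_i-\Phi^0_i$ when $h$ is small. Inequality \eqref{eq:X} then follows from Taylor's formula for $\Phi^0_i$.

Suppose now that $|\bar\xi_K|+|\bar\xi_L|>r_0$. We discard the dissipation terms. The function $\Phi_i$ only involves $G$, $F^\rho$ and $F^m$. By \eqref{eq:fluxbound} and \eqref{eq:growth}, all the remaining terms, including the linear ones, are bounded in absolute value by $C(1+|\bU_K|+|\bU_L|)\le C(\omega(\bar\xi_K)+\omega(\bar\xi_L))$. This proves \eqref{eq:X}.

We sum \eqref{eq:X} over $K$ and $i$. As $F^0$ and $G^0$ are symmetric, the coefficient of $\bar\xi_K$ is $\sum_i(\beta_i(h)+\beta_i(-h))$, where $x=x_K$ and
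\[
\beta_i(h)=\frac{\hat\vartheta(x+he_i)-\hat\vartheta(x)}h\,\partial_aG^0-(\partial_aF^0)^{\mathsf T}\,\frac{\hat\zeta(x+he_i)-\hat\zeta(x)}h ,
\]
the derivatives of the fluxes being evaluated at $(V(x),V(x+he_i),e_i)$. The function $\beta_i$ is bounded in $C^2$, so that $\beta_i(h)+\beta_i(-h)=2\beta_i(0)+O(h^2)$. Using $\nabla q_i=(\nabla f_i)^{\mathsf T}z$, we find
\[
2\beta_i(0)=\partial_i\hat\vartheta\,\nabla q_i(V)-\nabla f_i(V)^{\mathsf T}\partial_i\hat\zeta=-\vartheta\,\nabla f_i(\tU)^{\mathsf T}\partial_i\tilde z+O(\tau^2),
\]
where the right-hand side is evaluated at time $t^n+\tau/2$. By \eqref{eq:z}, the coefficient of $\bar\xi_K$ is therefore $\lambda(t^n+\tau/2,x_K)+O(\eps)$. With \eqref{eq:young} and \eqref{eq:stage} we obtain
\begin{equation}\label{eq:sumX}
\int_\Omega\sum_iX_i\le\int_\Omega\lambda(t^n+\tau/2)\cdot\bar\xi+C\big(H^n+H^{n+1}+\eps^2\big).
\end{equation}

\emph{Step 3: the time terms.} Let $\Psi=S+\lambda(t^n+\tau/2)\cdot M$, and let $\Psi^0$ be defined in the same way with $M^0$. Then
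\[
A+\lambda(t^n+\tau/2)\cdot\bar\xi=\Psi(U^n,U^{n+1})-\Psi^0(\tU^n,\tU^{n+1})-\frac{\hat\vartheta}\tau R^t(U^n,U^{n+1}).
\]
We distinguish two cases as in Step 2. If $|\xi^n|+|\xi^{n+1}|\le r_0$, then the release $R^t(a,b)\ge c\,\ell_\tau|a-b|^2$ absorbs $\Psi-\Psi^0$, by \eqref{eq:MM0} and \eqref{eq:active}, and we apply Taylor's formula to $\Psi^0$. Otherwise we use $|\Psi(a,b)|\le C(1+|a|+|b|)$ on $\U_0\times\U_0$. In both cases
\begin{equation}\label{eq:A}
A+\lambda(t^n+\tau/2)\cdot\bar\xi\le\kappa^n_+\cdot\xi^n+\kappa_-^{n+1}\cdot\xi^{n+1}+C\big(\omega(\xi^n)+\omega(\xi^{n+1})\big),
\end{equation}
where $\kappa^n_+$ and $\kappa^{n+1}_-$ are the two partial derivatives of $\Psi^0$ at $(\tU^n,\tU^{n+1})$. By the symmetry of $M^0$, we have $\kappa^n_\pm=\kappa(t^n,\pm\tau)$, with
\[
\kappa(t,\tau)=\partial_aM^0\big(\tU(t),\tU(t+\tau)\big)^{\mathsf T}\lambda\Big(t+\frac\tau2\Big)+\frac{\vartheta(t+\tau)-\vartheta(t)}{2\tau}\,\tilde z(t)-\frac{\zeta(t+\tau)-\zeta(t)}{2\tau}.
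\]
This function is bounded in $C^2$ with respect to $\tau$, and
\[
2\kappa(t,0)=\lambda+\tilde z\,\partial_t\vartheta-\partial_t\zeta=0 .
\]
The bounds on $\kappa^n_\pm$ follow. Inserting \eqref{eq:sumX} and \eqref{eq:A} into \eqref{eq:relbal} completes the proof.
\end{proof}

\subsection{The error estimate}

\begin{theorem}\label{thm:rate}
Let $\tU\in C^3(\overline Q_T;\U)$ solve \eqref{eq:euler} with datum $U^0$. There is a constant $C$, depending only on $\tU,T,d,c_v,s_0$ and $s_{\min}$, such that for all $\tau,h\le1$ every solution of \eqref{eq:scheme} satisfies
\[
\max_{0\le n\le N}\ h^d\sum_K\omega\big(U^n_K-\tU(t^n,x_K)\big)\le C(\tau^2+h^2)^2 .
\]
In particular,
\[
\max_{0\le n\le N}\ h^d\sum_K\big|U^n_K-\tU(t^n,x_K)\big|\le C(\tau^2+h^2).
\]
\end{theorem}
\begin{proof}
If $\eps$ is bounded away from zero, both claims follow from \eqref{eq:apriori}. Let $\eps$ be small. Cell averages differ from values at the centers by $O(h^2)$, so $|\xi^0|\le Ch^2$ and $H^0\le Ch^4$. Summing Lemma~\ref{lem:step} over $0\le n<j$ gives
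\[
H^j\le C\eps^2+C\tau\sum_{n=0}^jH^n+C\tau\sum_{n=1}^{j-1}\tau^2\int_\Omega|\xi^n|+C\tau^2\int_\Omega\big(|\xi^0|+|\xi^j|\big).
\]
We estimate the last two terms by \eqref{eq:young}, choosing $\alpha$ small for the one containing $\xi^j$. This yields
\[
H^j\le\tfrac12H^j+C\eps^2+C\tau\sum_{n=0}^{j-1}H^n ,
\]
and the discrete Gr\"onwall lemma gives $H^j\le C\eps^2$. The first claim follows from \eqref{eq:coercive}. The second one follows from $|\xi|\le\sqrt{\omega(\xi)}+\omega(\xi)$ and the Cauchy-Schwarz inequality.
\end{proof}

\section{Conclusion and prospects}
A mean that satisfies the chain rule exactly on resolved jumps, and releases entropy on the others, leads to a scheme for the complete Euler system whose convergence needs no assumption on the discrete solutions. The same scheme is of second order for smooth flows.

The analysis is limited to periodic Cartesian grids. The scheme is implicit, and we have not studied the solution of the nonlinear systems or carried out numerical experiments. It remains open whether a scheme with these properties can also produce a positive semidefinite defect $\RR$. Our argument only gives $|\RR|\le C\EE$, because the entropy production does not control the jumps in regions where energy concentrates.

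\appendix
\section{Properties of dissipative solutions}\label{sec:app}
The following result is essentially due to B\v rezina and Feireisl \cite{BF}. We include a proof in the setting of Definition~\ref{def:dmv}.

\begin{proposition}\label{prop:ws}
Let $\tU:\overline Q_T\to\U$ be a Lipschitz solution of \eqref{eq:euler}, and let $(\nu,\EE,\RR)$ be a DMV solution with the same datum. Then $\nu=\delta_{\tU}$ a.e., and $\EE=0$.
\end{proposition}
\begin{proof}
Define $\vartheta,\tilde z,\zeta$ as in Section~\ref{sec:rate}, and let $\tilde\rho,\tilde m$ be the density and momentum of $\tU$. By \eqref{eq:pot}, $\eta(U|\tU)=\eta(U)-\tilde z\cdot U+\tilde\rho$. We use this formula at $U=0$ as well, where \eqref{eq:coercive} remains true. By \eqref{eq:dmvE},
\[
H(t):=\int_\Omega\av{\vartheta\,\eta(\cdot|\tU)}+\EE_t(\Omega)=\int_\Omega\big(\vartheta\av\eta-\zeta^\rho\av\rho-\zeta^m\cdot\av m+\vartheta\tilde\rho\big)+\int_\Omega E^0 .
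\]
The right-hand side vanishes when evaluated on the initial datum. Test the physical entropy inequality with $\vartheta$, the continuity equation with $\zeta^\rho$ and \eqref{eq:dmvm} with $\zeta^m$, after mollifying these functions and cutting them off in time. The term containing $\RR$ is bounded by the Lipschitz constant of $\zeta$ times $C\EE$. For a.e.\ $t$ we obtain
\[
H(t)\le\int_0^t\!\!\int_\Omega\av Y+C\int_0^t\EE_{t'}(\Omega)\,dt',
\]
where
\[
Y(U)=\partial_t\vartheta\,\eta(U)+\nabla\vartheta\cdot q(U)-\partial_t\zeta\cdot U-\sum_i\partial_i\zeta\cdot f_i(U)+\partial_t(\vartheta\tilde\rho)+\operatorname{div}(\vartheta\tilde m).
\]
The last term has zero integral and is added for convenience. The energy flux does not occur in $Y$, so $|Y(U)|\le C(1+|U|)$ on $\U_0\cup\{0\}$ by \eqref{eq:growth}. For $U\in\U$, the identities \eqref{eq:pot} give
\begin{multline*}
Y(U)=\partial_t\vartheta\,\eta(U|\tU)+\sum_i\partial_i\vartheta\,\big(q_i(U)-\tilde z\cdot f_i(U)+\tilde m_i\big)\\
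-\vartheta\Big(\partial_t\tilde z\cdot(U-\tU)+\sum_i\partial_i\tilde z\cdot\big(f_i(U)-f_i(\tU)\big)\Big).
\end{multline*}
Each of the three terms vanishes to second order at $U=\tU$, the last one by \eqref{eq:z}. Hence $|Y(U)|\le C\omega(U-\tU)\le C\eta(U|\tU)$, and $H(t)\le C\int_0^tH$. Gr\"onwall's lemma gives $H=0$.
\end{proof}

\end{document}
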